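\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\trc}{\mathop{\mathrm{tr}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\aT}{$\alpha$-${\cal T}_3$}

\begin{document}

\title{Dia- to paramagnetic transition of $\alpha$-${\cal T}_3$ tight-binding models in a magnetic field of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbital response of the \aT\ models is known to change sign with the coupling $\alpha$, from low-energy weak-field calculations and from numerics. We prove that this transition is an exact property of the undoped lattice. The proof covers any three nearest-neighbor hopping amplitudes, any gap, any temperature, and any uniform field whose flux per cell is not an integer number of quanta. There is exactly one $\alpha_c\in(0,1)$ such that the field raises the grand potential for $\alpha<\alpha_c$ and lowers it for $\alpha_c<\alpha\le1$. We then determine $\alpha_c$ on the lattice at weak field and at large gap. For the graphene model it first rises above its Dirac value $0.518$ as the gap or the temperature grows, and then falls to zero, so that paramagnetism is re-entrant. The same calculation gives the paramagnetic plateau of graphene in closed form. For the pseudo-bilayer model, which has third-neighbor hopping, the transition disappears at large gap.
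\end{abstract}

\section{Introduction}

The works of Landau \cite{Landau} and Peierls \cite{Peierls} express the orbital susceptibility of an isolated band through its dispersion relation. For coupled bands the dispersion is not enough, as the diamagnetism of undoped graphene shows \cite{McClure}, and interband response formulas are needed \cite{Fukuyama,GS,Raoux15}. The \aT\ models of Raoux {\it et al.} \cite{Raoux14} isolate this effect: a parameter $\alpha$ interpolates between the honeycomb and dice lattices and leaves the zero-field spectrum unchanged. From the Landau levels of the Dirac cones, these authors found a change from dia- to paramagnetism at $\alpha\simeq0.518$ in linear response and at $\alpha\simeq0.491$ at zero temperature. They supported it by lattice numerics. Pi\'echon, Fuchs, Raoux and Montambaux \cite{PFRM} then derived the linear response of a general \aT\ model. They evaluated it near Dirac, semi-Dirac and quadratic band touchings, and found gap-independent thresholds $(\sqrt3-1)/\sqrt2$, $\sqrt2-1$ and $2-\sqrt3$.

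The geometric theories of the susceptibility \cite{Gao,Piechon16,Venderbos} are also of second order in the field. At finite flux the lattice spectrum is a Hofstadter butterfly \cite{Rammal,Vidal,Illes}. The one general statement we know about the sign of the energy shift there is Lieb's flux phase theorem \cite{Lieb}. It shows that zero flux is optimal for the half-filled honeycomb lattice with mirror-symmetric hoppings, which is the end point $\alpha=0$.

Our purpose is to establish the transition without a low-energy approximation and without an expansion in the field. The main step is an inequality opposite to Lieb's: a uniform field lowers the grand potential of the dice lattice, whatever its three hopping amplitudes. Two ideas are borrowed from the flux phase literature. We compare determinants rather than energies \cite{LiebLoss}, and we bound them by local factors, as in chessboard estimates \cite{FILS}.

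In \S2 we reduce the model in a field to a one-band problem. In \S3 we state and prove the main result. In \S4 we compute the critical coupling and return to the three models of \cite{PFRM}. A summary is given in \S5, and the longer calculations are in three appendices.

\section{Tight-binding models on the ${\cal T}_3$ lattice in a uniform field}

The sites $B$ form a triangular lattice. Each has three neighbors $A$ and three neighbors $C$, at opposite positions $\pm\bm\delta_j$, with $|\bm\delta_j|=a$ and $\bm\delta_1+\bm\delta_2+\bm\delta_3=0$. Bonds parallel to $\bm\delta_j$ carry the amplitude $c_\alpha t_j$ ($AB$) or $s_\alpha t_j$ ($CB$), where $t_j>0$, $c_\alpha=1/\sqrt{1+\alpha^2}$ and $s_\alpha=\alpha c_\alpha$. We take $0\le\alpha\le1$, $\Delta\ge0$ and $\hbar=k_B=1$, and the electrons are spinless.

Let $\bm\Pi$ be the kinetic momentum and $x_j=\bm\delta_j\cdot\bm\Pi$. The Peierls substitution gives, in the basis $(A,B,C)$,
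\begin{equation}
h=\begin{pmatrix}\Delta&c_\alpha F&0\\ c_\alpha F^\dagger&-\Delta&s_\alpha F\\0&s_\alpha F^\dagger&\Delta\end{pmatrix},
\qquad F=\sum_{j=1}^3t_je^{-ix_j},
\label{h}
\end{equation}
with $[x_1,x_2]=[x_2,x_3]=[x_3,x_1]=2i\theta$. Here $2\theta$ is the Aharonov--Bohm phase of a rhombus. The phase of a unit cell is $6\theta=eB\mathcal A$, where $\mathcal A=3\sqrt3a^2/2$. Thus $\sin3\theta=0$ means an integer number of flux quanta per cell.

As is usual for such bipartite lattices \cite{Rammal,Vidal,Illes}, we eliminate the sites $A$ and $C$. The spectrum consists of one state per cell at energy $\Delta$, and of pairs $\pm E=\pm\sqrt{\Delta^2+\lambda}$, where $\lambda$ runs over the spectrum of
\begin{equation}
L=c_\alpha^2F^\dagger F+s_\alpha^2FF^\dagger\ge0 .
\label{L}
\end{equation}
Define $U_1=e^{i(x_2-x_3)}$ and $\tau_1=t_2t_3$, with their cyclic permutations. The Baker--Campbell--Hausdorff formula gives
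\begin{equation}
L=\sum_jt_j^2+\sum_j\tau_j\big(wU_j+\bar wU_j^\dagger\big),\qquad
w=\cos\theta+i\eta\sin\theta,\qquad \eta=\frac{1-\alpha^2}{1+\alpha^2}.
\label{Lw}
\end{equation}
This is a one-band model on the triangular lattice, and $\alpha$ enters only through $w$.

We write $\trc$ for the trace per unit cell. All traces of polynomials in $L$ are fixed by
\begin{equation}
U_1U_2=e^{-3i\theta}U_3^\dagger,\qquad U_2U_1=e^{3i\theta}U_3^\dagger,\qquad \trc(U_1^nU_2^{n'})=\delta_{n0}\delta_{n'0}.
\label{alg}
\end{equation}
Up to a term independent of $B$ and $\alpha$, the grand potential per cell is
\begin{equation}
\Omega=\trc\psi(L),\qquad \psi(\lambda)=-T\sum_\pm\ln\big(1+e^{(\mu\mp E)/T}\big).
\label{Omega}
\end{equation}

\section{Grand potential at arbitrary flux}

We call the system {\it undoped} if $\mu=0$ and $T\ge0$, or if $T=0$ and $|\mu|\le\Delta$. Let $\delta\Omega(\alpha)=\Omega(B)-\Omega(0)$. We call the response diamagnetic if $\delta\Omega>0$ and paramagnetic if $\delta\Omega<0$. In linear response this agrees with the sign of the susceptibility. At finite field it refers to the magnetization integrated from $0$ to $B$.

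\medskip
\noindent{\bf Theorem.} {\it Consider the undoped model (\ref{h}) with arbitrary $t_1,t_2,t_3>0$ and $\Delta\ge0$.

(i) If $\sin\theta\ne0$, then $\delta\Omega(\alpha)$ is continuous and strictly decreasing on $[0,1]$.

(ii) If $\sin3\theta\neq0$, then $\delta\Omega(0)>0$.

(iii) If $\sin\theta\ne0$, then $\delta\Omega(1)<0$.

\noindent Hence, whenever $\sin3\theta\ne0$, there is a unique $\alpha_c\in(0,1)$ such that the response is diamagnetic for $0\le\alpha<\alpha_c$ and paramagnetic for $\alpha_c<\alpha\le1$.}
\medskip

The excluded fluxes are simple. If $\sin3\theta=0$, the field can be gauged away on the honeycomb lattice, so $\delta\Omega(0)=0$. By (i), every $\alpha\in(0,1]$ is then paramagnetic, unless $\sin\theta=0$, in which case the field has no effect at all.

To prove the theorem, introduce for $m>0$
\begin{equation}
\cD(m^2)=\trc\ln(m^2+L)-\trc\ln(m^2+L)\big|_{B=0}.
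\end{equation}
At $\mu=0$ we have $\psi=-2T\ln[2\cosh(E/2T)]$, and $\cosh(E/2T)=\prod_{n\ge0}(1+E^2/\omega_n^2)$ with $\omega_n=(2n+1)\pi T$. At $T=0$ and $|\mu|\le\Delta$ we have $\psi=-E-\mu$, and $\pi E=\int_0^\infty\ln(1+E^2/\omega^2)\ud\omega$. Therefore
\begin{equation}
\delta\Omega=-2T\sum_{n\ge0}\cD(\Delta^2+\omega_n^2)\quad(T>0),\qquad
\delta\Omega=-\frac1\pi\int_0^\infty\cD(\Delta^2+\omega^2)\ud\omega\quad(T=0).
\label{mats}
\end{equation}
It is enough to prove the opposite monotonicity and the opposite signs for $\cD$, at every $m>0$. Continuity in $\alpha$ follows directly from (\ref{Omega}).

\subsection{Dependence on $\alpha$}

Write $L=L_0+\eta L_1$, with $L_0=\frac12(F^\dagger F+FF^\dagger)$ and $L_1=\frac12(F^\dagger F-FF^\dagger)$. Since $-L_0\le L_1\le L_0$, the Hermitian operator
\[
Y=(m^2+L_0)^{-1/2}L_1(m^2+L_0)^{-1/2}
\]
has norm less than one. Moreover $\partial_\eta\cD=\trc[Y(1+\eta Y)^{-1}]$.

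The inversion $\bm\Pi\to-\bm\Pi$ preserves the commutators and the trace, and it exchanges $F$ with $F^\dagger$. So $\cD$ is even in $\eta$, and
\begin{equation}
\cD=\cD\big|_{\eta=0}-\sum_{n\ge1}\frac{\eta^{2n}}{2n}\trc Y^{2n}.
\label{series}
\end{equation}
By (\ref{Lw}), $\trc L_1^2=2\sin^2\theta\sum_j\tau_j^2$. Hence $\trc Y^2\ge\trc L_1^2/(m^2+\|L_0\|)^2>0$ when $\sin\theta\ne0$. Thus $\cD$ decreases strictly with $\eta^2$, which proves (i).

\subsection{The honeycomb limit}

Both end points are treated on Harper chains. Define
\begin{equation}
u(y)=t_1e^{-iy}+t_2e^{iy},\qquad y_n=y+3n\theta,\qquad u_n=u(y_n-\theta),\qquad v_n=u(y_n+\theta),
\end{equation}
and let $L_y$ be the tridiagonal matrix with elements
\begin{equation}
(L_y)_{nn}=t_3^2+c_\alpha^2|u_n|^2+s_\alpha^2|v_{n-1}|^2,\qquad
(L_y)_{n+1,n}=t_3(c_\alpha^2u_n+s_\alpha^2v_n).
\label{chain}
\end{equation}
Let $Z_N(y)$ be the determinant of $m^2+L_y$ restricted to the sites $1,\dots,N$. Appendix A shows that
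\begin{equation}
\trc\ln(m^2+L)=\lim_{N\to\infty}\frac1N\int_0^{2\pi}\frac{\ud y}{2\pi}\ln Z_N(y).
\label{lim}
\end{equation}

At $\alpha=0$ the determinants obey $Z_{n+1}=(m^2+t_3^2+|u_{n+1}|^2)Z_n-t_3^2|u_n|^2Z_{n-1}$. The solution is
\begin{equation}
Z_N=(1,\,t_3/m)\,R(y_1-\theta)\cdots R(y_N-\theta)\binom10,\qquad
R(y)=\begin{pmatrix}m^2+|u(y)|^2&mt_3\\mt_3&t_3^2\end{pmatrix}.
\end{equation}
Indeed, the row vector $(X_n,X_n')$ obtained after $n$ factors satisfies $mX_n'=t_3(X_n-|u_n|^2X_{n-1})$, which reproduces the recursion for $X_n$.

The matrix $R$ is positive semidefinite, with trace $m^2+t_3^2+|u|^2$ and determinant $t_3^2|u|^2$. Its largest eigenvalue therefore satisfies
\[
\ln\|R\|=\int_0^{2\pi}\frac{\ud q}{2\pi}\ln\big(m^2+|u+t_3e^{iq}|^2\big).
\]
The average of this quantity over $y$ is the zero-field value of (\ref{lim}). Grouping the matrices in pairs, we obtain
\begin{equation}
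\cD\big|_{\alpha=0}\le\frac12\int_0^{2\pi}\frac{\ud y}{2\pi}\ln\frac{\|R(y)R(y+3\theta)\|}{\|R(y)\|\,\|R(y+3\theta)\|}\le0 .
\end{equation}
The integrand vanishes only if the two matrices have the same leading eigenvector. Their second rows are equal, so they then have the same leading eigenvalue, and their first rows give $|u(y)|=|u(y+3\theta)|$. If $\sin3\theta\ne0$, this happens only at isolated $y$. Hence $\cD<0$, which proves (ii). For $t_1=t_2$, the non-strict inequality is contained in Lieb's theorem \cite{Lieb}.

\subsection{The dice limit}

At $\alpha=1$ we need a lower bound on $Z_N$. The matrix $m^2+L_y$ is a sum of blocks acting on the pairs of sites $(n,n+1)$:
\begin{equation}
Q_n=\begin{pmatrix}a_n&\bar b_n\\b_n&a_n'\end{pmatrix}
=\frac12\begin{pmatrix}M+|u_n|^2&t_3(\bar u_n+\bar v_n)\\t_3(u_n+v_n)&M+|v_n|^2\end{pmatrix},\qquad M=m^2+t_3^2 .
\end{equation}
Each $Q_n-m^2/2$ is a sum of two positive rank-one matrices, so $Q_n\ge m^2/2$.

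Gaussian elimination gives $Z_N=\prod_{n=1}^N(a_n+p_n)$, with $p_1=a_0'$ and $p_{n+1}=a_n'-|b_n|^2/(a_n+p_n)$. By the Cauchy--Schwarz inequality,
\begin{equation}
(a_n+p_n)^2\,\frac{p_{n+1}}{p_n}=(a_n+p_n)\Big(a_n'+\frac{\det Q_n}{p_n}\Big)\ge\Big(\sqrt{a_na_n'}+\sqrt{\det Q_n}\Big)^2 .
\label{CS}
\end{equation}
The ratios $p_{n+1}/p_n$ telescope. They drop out of (\ref{lim}) because $m^2/2\le p_n\le\sup_n a_n'$.

We now use the identity
\[
\ln\Big(\sqrt{a_na_n'}+\sqrt{\det Q_n}\Big)=\frac12\int_0^{2\pi}\frac{\ud q}{2\pi}\ln\big(4a_na_n'-4|b_n|^2\cos^2q\big).
\]
With $r=t_3\cos q$, it gives
\begin{equation}
\trc\ln(m^2+L)\ge\frac12\int_0^{2\pi}\frac{\ud q}{2\pi}\,I,\qquad I=\int_0^{2\pi}\frac{\ud y}{2\pi}\ln P(y),
\label{lower}
\end{equation}
where
\begin{equation}
P(y)=\big(M+|u(y-\theta)|^2\big)\big(M+|u(y+\theta)|^2\big)-4r^2\cos^2\theta\,|u(y)|^2>0 .
\label{P}
\end{equation}
At $\theta=0$, $P$ factorizes into $\prod_\pm(M+|u|^2\pm2r|u|)$, so (\ref{lower}) is an equality.

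The integrand $\ln P(y)$ need not increase with the field, but its average does. We prove in Appendix B that, for $r\ne0$, $I$ is a strictly increasing function of $\sin^2\theta$. Hence $\cD>0$ at $\alpha=1$ whenever $\sin\theta\ne0$. This proves (iii) and completes the proof of the theorem.

\section{Critical coupling of \aT\ lattice models}

The value of $\alpha_c$ can be computed in two regimes. The first is that of weak fields, at $T>0$ or inside a gap. Let $\langle\cdot\rangle$ be the Brillouin zone average over angles with $k_1+k_2+k_3=0$ mod $2\pi$, and define
\begin{equation}
\lambda=\sum_jt_j^2+2\sum_j\tau_j\cos k_j,\qquad J=2\sum_j\tau_j\sin k_j,\qquad G=-12\,t_1t_2t_3\sum_jt_j\cos k_j .
\end{equation}
Appendix C gives the lattice susceptibility, at any chemical potential, as
\begin{equation}
\chi=-\frac{\mu_0}{\mathcal A}\frac{\partial^2\Omega}{\partial B^2}\Big|_{B=0}
=\frac{\mu_0e^2\mathcal A}{36}\Big\langle\psi''(\lambda)\big[(1-\eta^2)J^2-G\big]\Big\rangle .
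\label{chi}
\end{equation}
For the undoped system $\psi''>0$. Hence, as $B\to0$, $\alpha_c$ tends to the solution $\alpha_c^0\in[0,1]$ of
\begin{equation}
\Big(\frac{2\alpha_c^0}{1+(\alpha_c^0)^2}\Big)^2=\frac{\langle G\psi''\rangle}{\langle J^2\psi''\rangle}.
\label{ac}
\end{equation}

The second regime is that of a large gap, at $T=0$ and any fixed flux with $\sin3\theta\neq0$. Put $X=L-\sum_jt_j^2$. From (\ref{Lw}) and (\ref{alg}),
\[
\trc X=0,\qquad \trc X^2=2|w|^2\sum_j\tau_j^2,\qquad \trc X^3=12(t_1t_2t_3)^2\,\mathrm{Re}(w^3)\cos3\theta .
\]
Expanding $\psi=-\sqrt{\Delta^2+\lambda}$ to third order in $X$ gives
\[
\delta\Omega=-\frac{(1-\eta^2)\sin^2\theta\sum_j\tau_j^2}{4\Delta^3}\big[1+O(\Delta^{-2})\big]+\frac{3(t_1t_2t_3)^2\sin^23\theta}{4\Delta^5}+O(\Delta^{-7}).
\]
Its zero lies at
\begin{equation}
\alpha_c=\frac{\sqrt3\,t_1t_2t_3}{2\Delta\,(\sum_j\tau_j^2)^{1/2}}\,|1+2\cos2\theta|+O(\Delta^{-3}).
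\label{large}
\end{equation}
So, unlike the low-energy thresholds, the lattice threshold depends on the gap, and it oscillates with the flux.

\subsection{\aT\ graphene model}

Take $t_j=t$ and $\mu=0$. Set $\chi_0=\mu_0e^2ta^2$ and $\epsilon_*=\Delta\coth(\Delta/2T)$, so that $\epsilon_*=\Delta$ at $T=0$ and $\epsilon_*=2T$ at $\Delta=0$. For $\epsilon_*\to0$, Appendix C gives
\begin{equation}
\frac{\chi}{\chi_0}=\frac{9t}{16\pi\epsilon_*}\Big(\frac13-\eta^2\Big)+\frac{\sqrt3}{48}\big[W_{-1}+(4\eta^2-3)W_1\big]+o(1).
\label{plateau}
\end{equation}
Here $W_s=\langle(\lambda/t^2)^{s/2}\rangle$ are the moments of a planar random walk of three unit steps. The two values we need are known \cite{BNSW,BSWZ}:
\begin{equation}
W_{-1}=\frac{3\cdot2^{1/3}\,\Gamma(1/3)^6}{16\pi^4}\simeq0.8964,\qquad W_1=W_{-1}+\frac{6}{\pi^2W_{-1}}\simeq1.5746 .
\end{equation}

The first term of (\ref{plateau}) is the result of \cite{PFRM}. The second is the lattice background. At $\alpha=0$ it equals
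\begin{equation}
\chi_{\rm pl}=\frac{\sqrt3}{48}(W_{-1}+W_1)\,\chi_0\simeq0.0892\,\chi_0 .
\end{equation}
This is a closed form for the paramagnetic plateau of graphene, for which numerical quadrature gave $0.089\chi_0$ in \cite{Raoux15}.

At the Dirac threshold $\eta^2=1/3$, however, the background is diamagnetic. Solving $\chi=0$, we find
\begin{equation}
\eta_c^2=\frac13-\frac{\pi(5W_1-3W_{-1})}{27\sqrt3}\,\frac{\epsilon_*}{t}+o(\epsilon_*),\qquad\text{that is,}\qquad
\alpha_c^0\simeq0.518+0.234\,\frac{\epsilon_*}{t}.
\label{slope}
\end{equation}
In the opposite limit $\Delta^2+T^2\to\infty$, the ratio $\psi''(\lambda)/\psi''(0)$ tends to one uniformly on the band. Since $\langle G\rangle=0$, Eq.~(\ref{ac}) gives $\alpha_c^0\to0$.

The threshold is therefore not monotonic. Fix $\alpha$ slightly above $(\sqrt3-1)/\sqrt2$, and increase either $\Delta$ at $T=0$ or $T$ at $\Delta=0$. The susceptibility is first paramagnetic, then diamagnetic, and finally paramagnetic again.

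\subsection{\aT\ semi-Dirac model}

The theorem holds for $t_1=t_2=t$ and every $t_3$. It thus covers the merging of the Dirac points at $t_3=2t$ and the gapped phase beyond. No knowledge of the Landau levels is needed, which matters here because they are not known in closed form.

At the merging point, set $t=1$, $k_{1,2}=\pi+\xi\pm\zeta$ and $k_3=-2\xi$. Near the node,
\[
\lambda\simeq\xi^4+4\zeta^2,\qquad J\simeq-12\xi,\qquad G\simeq72\xi^2,\qquad G-J^2/2=O(\lambda).
\]
As $\epsilon_*\to0$, $\langle J^2\psi''\rangle$ diverges, while $\langle\lambda\psi''\rangle\le\langle\lambda^{-1/2}\rangle/4$ stays bounded. The ratio (\ref{ac}) therefore tends to $1/2$, and $\alpha_c^0\to\sqrt2-1$. This recovers the threshold of \cite{PFRM} and identifies it with the limit of $G/J^2$ along the soft direction. In the same way, the Dirac threshold corresponds to the value $G/J^2=18/27$ at the Dirac point.

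\subsection{\aT\ pseudo-bilayer model}

This model has $F=t\sum_j(e^{-ix_j}+\frac12e^{2ix_j})$. The derivation of (\ref{series}) uses only that the hopping amplitudes are real, so $\delta\Omega$ is again monotonic in $\alpha$ at every flux. There is thus at most one transition, but there need not be one.

To see this, write $L=\sum_{\bm R}\ell_{\bm R}e^{i\bm R\cdot\bm\Pi}$, so that $\trc L^2=\sum_{\bm R}|\ell_{\bm R}|^2$. The coefficient $\ell_0=\trc L$ does not depend on the field. Every other $\ell_{\bm R}$ is a sum of positive terms multiplied by field-dependent phases, so the field cannot increase its modulus.

For $\bm R=\bm\delta_1-\bm\delta_2$, the coefficient in $F^\dagger F$ is $t^2(e^{i\theta}+e^{-2i\theta})$, and that in $FF^\dagger$ is its conjugate. Hence $|\ell_{\bm R}|\le2t^2|\cos(3\theta/2)|$, compared with $2t^2$ at zero field. If $\sin3\theta\neq0$, the change $\delta\trc L^2$ is therefore negative, uniformly in $\alpha$.

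At $T=0$ we have $\delta\Omega=\delta\trc L^2/(8\Delta^3)+O(\Delta^{-5})$. For a large enough gap, this model is paramagnetic for all $\alpha\in[0,1]$. The restriction to nearest-neighbor hopping in the theorem cannot be dropped.

\section{Summary}

The dia- to paramagnetic transition of the undoped \aT\ lattice exists and is unique at every non-integer flux per cell, for every gap, every temperature and all nearest-neighbor amplitudes. Uniqueness follows from the positivity of the series (\ref{series}). Existence follows from two opposite determinant inequalities, at the honeycomb and dice end points.

The low-energy thresholds of the graphene and semi-Dirac models are limits of the lattice formula (\ref{ac}). Away from these limits the threshold moves, and in the graphene model this makes paramagnetism re-entrant. We have not obtained a closed expression for $\alpha_c$ when the flux and the gap are both of order one. The theorem does not cover doped or interacting electrons.

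\appendix
\section{Reduction to Harper chains}

On $\ell^2(\mathbb Z)$ define
\[
U_1|n+1\rangle=e^{-iy_n}|n\rangle,\qquad U_2|n\rangle=e^{-iy_n}|n+1\rangle,\qquad U_3|n\rangle=e^{i(2y_n-3\theta)}|n\rangle .
\]
These operators satisfy (\ref{alg}), with $\trc$ replaced by $\int\frac{\ud y}{2\pi}\langle n|\cdot|n\rangle$ for any $n$. Inserting them in (\ref{Lw}), with $w=c_\alpha^2e^{i\theta}+s_\alpha^2e^{-i\theta}$, gives (\ref{chain}). The matrix $L_y$ is bounded and non-negative, since its quadratic form is
\[
\sum_n\Big(c_\alpha^2|t_3\phi_{n+1}+u_n\phi_n|^2+s_\alpha^2|t_3\phi_n+\bar v_n\phi_{n+1}|^2\Big).
\]

Let $g$ be a polynomial. The trace of $g$ applied to the restriction of $L_y$ to $N$ sites differs from $\sum_{n=1}^N\langle n|g(L_y)|n\rangle$ by a boundary term that is bounded uniformly in $N$ and $y$. So the analogue of (\ref{lim}) holds for polynomials. All the spectra lie in a fixed compact subset of $[0,\infty)$, on which $\ln(m^2+\lambda)$ is a uniform limit of polynomials. This proves (\ref{lim}) for both rational and irrational flux.

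\section{Monotonicity of the average $I$}

The function $P$ in (\ref{P}) is a positive, even trigonometric polynomial of degree two in $2y$. Its highest harmonic is $2\tau_3^2\cos4y$. By the Fej\'er--Riesz factorization, $P=|g(e^{2iy})|^2$, where $g(z)=g_0+g_1z+g_2z^2$ has real coefficients, $g_0>0$, and no zero in $|z|\le1$. Jensen's formula gives $I=2\ln g_0$.

The highest harmonic gives $g_0g_2=\tau_3^2$, and the position of the zeros gives $g_0>g_2$. Hence $g_0>\tau_3$. Since $g$ does not vanish on $[-1,1]$, we also have $g(\pm1)=\sqrt{P_\pm}$, with $P_+=P(0)$ and $P_-=P(\pi/2)$. Adding these two relations,
\begin{equation}
2\Big(g_0+\frac{\tau_3^2}{g_0}\Big)=\sqrt{P_+}+\sqrt{P_-}\equiv\Sigma .
\end{equation}
The left side increases with $g_0$ for $g_0>\tau_3$. It therefore suffices to show that $\Sigma$ increases with $\sigma=\sin^2\theta$.

Put $z_\pm=(t_1\pm t_2)^2$ and $\kappa=z_+-z_->0$. Then
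\[
P_\pm=A_\pm^2-4r^2(1-\sigma)z_\pm,\qquad A_\pm=M+(1-\sigma)z_\pm+\sigma z_\mp,
\]
and so
\[
\frac{\ud\Sigma}{\ud\sigma}=\frac{2r^2z_+-\kappa A_+}{\sqrt{P_+}}+\frac{2r^2z_-+\kappa A_-}{\sqrt{P_-}} .
\]
The second term is at least $\kappa$, because $A_-\ge\sqrt{P_-}$. Using $A_+-\sqrt{P_+}=4r^2(1-\sigma)z_+/(A_++\sqrt{P_+})$, we obtain
\begin{equation}
\frac{\ud\Sigma}{\ud\sigma}\ge\frac{2r^2z_+}{\sqrt{P_+}}\bigg[1-\frac{2\kappa(1-\sigma)}{A_++\sqrt{P_+}}\bigg].
\label{dS}
\end{equation}

For $\sigma<1$ let $\nu=(1-\sigma)z_+>0$. Since $A_+\ge M+\nu$ and $r^2<M$, we have $P_+>(M+\nu)^2-4M\nu=(M-\nu)^2$. Thus
\[
A_++\sqrt{P_+}>M+\nu+|M-\nu|\ge2\nu\ge2\kappa(1-\sigma).
\]
The bracket in (\ref{dS}) is positive, so $I$ increases strictly on $0\le\sigma\le1$ whenever $r\ne0$.

\section{Weak-field expansion and Brillouin zone integrals}

{\em Lattice susceptibility.} We use the Peierls formula (\cite{Peierls}; see also Eq.~(25) of \cite{Raoux15}). Consider a single band $\ell(k_1,k_2)$ with finite-range hopping and a phase $\Phi$ per cell, and a function $\psi$ analytic near the spectrum. Then
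\[
\trc\psi=\langle\psi(\ell)\rangle-\frac{\Phi^2}{24}\big\langle\psi''(\ell)(\ell_{11}\ell_{22}-\ell_{12}^2)\big\rangle+O(\Phi^3),
\]
where subscripts denote derivatives.

Write $C_j=\cos k_j$ and $s_j=\tau_j\sin k_j$, so that $J=2\sum_js_j$. For the operator (\ref{Lw}) we have $\Phi=6\theta$ and $\ell=\lambda-\eta\theta J-\theta^2\sum_j\tau_jC_j+O(\theta^3)$. The term linear in $\theta$ averages to zero, because $J$ is odd in $k$. The coefficient of $\theta^2$ in $\Omega$ is
\begin{equation}
\Big\langle-\psi'\sum_j\tau_jC_j+\frac{\eta^2}2J^2\psi''-\frac32H\psi''\Big\rangle,\qquad H=\lambda_{11}\lambda_{22}-\lambda_{12}^2=4\sum_{i<j}\tau_i\tau_jC_iC_j .
\label{K}
\end{equation}
For distinct $i,j,l$ we have $C_iC_j=C_l+\sin k_i\sin k_j$ and $\tau_i\tau_j=t_1t_2t_3t_l$. Hence $H=-G/3+4\sum_{i<j}s_is_j$.

The derivatives $\partial_{ij}=\partial_{k_i}-\partial_{k_j}$ are tangent to the Brillouin zone, so $\langle\partial_{ij}(\psi'\partial_{ij}\lambda)\rangle=0$. Summing over $i<j$ gives
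\begin{equation}
\Big\langle\psi'\sum_j\tau_jC_j\Big\rangle=\Big\langle\psi''\sum_{i<j}(s_i-s_j)^2\Big\rangle .
\label{ibp}
\end{equation}
Finally, $\sum_{i<j}(s_i-s_j)^2+6\sum_{i<j}s_is_j=J^2/2$. Expression (\ref{K}) thus equals $\frac12\langle\psi''[G-(1-\eta^2)J^2]\rangle$. With $\theta=eB\mathcal A/6$, this is (\ref{chi}).

\medskip
{\em Isotropic lattice.} Set $t=1$, so that $G=18-6\lambda$. The sum $z=\sum_je^{ik_j}=(\lambda-3+iJ)/2$ obeys $\sum_je^{2ik_j}=z^2-2\bar z$. It follows that $8\sum_{i<j}(s_i-s_j)^2=J^2-3(\lambda-1)(\lambda-9)$, and (\ref{ibp}) becomes
\begin{equation}
\langle J^2\psi''\rangle=\big\langle4(\lambda-3)\psi'+3(\lambda-1)(\lambda-9)\psi''\big\rangle .
\label{J2}
\end{equation}

At $\mu=0$ we have $\psi'=-\tanh(E/2T)/2E$. Thus $|\psi'|\le\lambda^{-1/2}/2$ and $0<\psi''\le\lambda^{-3/2}/4$, and both upper bounds are approached pointwise as $\epsilon_*\to0$. Also $\int_0^\infty\psi''\ud\lambda=1/(2\epsilon_*)$.

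The density of $\lambda$ is $\rho(\lambda)=\rho_0+O(\lambda)$, with $\rho_0=1/(\sqrt3\pi)$ \cite{BSWZ}. Dominated convergence therefore gives
\[
\langle\psi''\rangle=\frac{\rho_0}{2\epsilon_*}+\frac{W_{-3}}4+o(1),\qquad W_{-3}=\int_0^\infty(\rho-\rho_0)\lambda^{-3/2}\ud\lambda,
\]
where $W_{-3}$ is the analytic continuation of $W_s$ to $s=-3$. For $n=0,1$ it also gives $\langle\lambda^n\psi'\rangle\to-W_{2n-1}/2$ and $\langle\lambda^{n+1}\psi''\rangle\to W_{2n-1}/4$.

The continued moments satisfy \cite{BNSW,BSWZ}
\[
(s+4)^2W_{s+4}-2(5s^2+30s+46)W_{s+2}+9(s+2)^2W_s=0,
\]
so $9W_{-3}=2W_{-1}-W_1$. Using (\ref{J2}), we arrive at
\begin{equation}
\langle G\psi''\rangle=\frac{9\rho_0}{\epsilon_*}-\frac{W_1+W_{-1}}2+o(1),\qquad
\langle J^2\psi''\rangle=\frac{27\rho_0}{2\epsilon_*}-2W_1+o(1).
\end{equation}
Substitution in (\ref{chi}) and (\ref{ac}) yields (\ref{plateau}) and (\ref{slope}).

\end{document}
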